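\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title{Exit laws and meta-stability on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beltr\'an and Landim on the
meta-stability of Markov processes on finite state spaces. The law of
the exit from a well is obtained from the stationarity equation and one
application of Dynkin's formula. No replacement lemma, tightness
estimate or martingale problem is needed. We deduce their criterion for
reversible processes and their theorem on condensed zero-range
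processes.
\end{abstract}

\maketitle

\section{Introduction}

In a zero-range process, particles move on a set $S$ and leave a site at
a rate determined by its occupation. For suitable decreasing rates, the
stationary state puts almost all the particles on one site
\cite{evans, gss}. Beltr\'an and Landim \cite{bl} showed that, on a fixed
complete graph and in the appropriate time scale, this site performs a
random walk as the number of particles grows.

They derived this from a general result, \cite[Theorem 2.3]{bl}, which is
the subject of this article. Consider a Markov process, reversible or
not, with finitely many wells. Suppose that the mean jump rates between
wells converge, that each well contains a point which is reached
quickly, and that little time is spent outside the wells during a
transition. The theorem asserts that the label of the current well
converges to a Markov process whose rates are the limits of the mean
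rates.

The proof in \cite{bl} has three steps. Jump rates are replaced by their
means inside time integrals, tightness is checked with Aldous' criterion,
and limit points are identified through a martingale problem. The method
was developed in \cite{bl2, bl3, bl4} and is reviewed in \cite{l}. In
later work the first step gives way to the analysis of a Poisson equation
\cite{rs} or of a resolvent equation \cite{lms}, while the other two
remain.

We dispense with all three steps by looking at a single exit from a
single well. Let $\tau$ be the exit time of a set $A$, let
$B\subseteq A^c$, and let $\rho(B)$ be the stationary mean rate of the
jumps from $A$ to $B$. If $A$ were a point, the function
\[
\varphi(\eta) \;=\; \bb E_\eta\big[e^{-\lambda\tau}\,
\mb 1\{\eta_\tau\in B\}\big]\;,\quad \eta\in A\;,
\]
would equal $\rho(B)/(\lambda+\rho(A^c))$. Two facts hold for any set $A$.

\begin{itemize}
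\item[(a)] The number $\rho(B)/(\lambda+\rho(A^c))$ is \emph{exactly} a
convex combination of the values of $\varphi$ on $A$.
\item[(b)] The oscillation of $\varphi$ on $A$ is at most $3Mh$, where $M$
is the largest rate of escape from $A$ and $h$ is the largest mean time
needed to reach a given point of $A$ or to leave $A$.
\end{itemize}

Each takes a few lines to prove, and the hypotheses of \cite{bl} say that
$Mh$ vanishes and that the mean rates converge. Thus the exit law
converges, uniformly in the starting point. The strong Markov property
then gives the convergence of the trajectories, and a geometric series
bounds the time spent outside the wells. As a by-product, (a) shows that
the convergence of the mean rates is also necessary for meta-stability
(Remark \ref{nec}).

The ingredients have a history. Fact (a) is a Laplace transform version,
recording the exit position, of the classical relation between exit
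times from equilibrium and from the entrance distribution \cite{k, af}.
In ergodic theory the corresponding relation between hitting and return
times is a standard source of exponential laws \cite{hsv, hlv, z}. Loss
of memory through returns to a point, which underlies (b), comes from the
pathwise approach \cite{cgov, fmns}. Laplace transforms of sojourn times
are used in the theory of phase lumping \cite{kt}, and the plan of showing
that a function is almost constant on a well and then finding the
constant is also that of \cite{rs, lms}. Our contribution is the
observation that, for the trace process of \cite{bl}, fact (a) supplies
this constant with no asymptotic analysis, and that the theorem follows.

The results are stated in Section \ref{sec2}. Section \ref{sec3} treats
the zero-range process, Section \ref{sec4} the general theorems, and
Section \ref{sec5} the lemmas on Markov processes. The complete proof of
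the main theorem consists of Subsections \ref{main}, \ref{exit} and
\ref{hold}, which can be read independently of the other proofs.

\section{Notation and Results}\label{sec2}

\subsection{Meta-stability}
For $N\ge1$, let $\eta^N_t$ be an irreducible Markov process on a finite
set $E_N$, with jump rates $R_N(\eta,\xi)$ and invariant probability
measure $\nu_N$. We write $\bb P^N_\eta$, $\bb E^N_\eta$ for probability
and expectation when it starts from $\eta$. For $F\subseteq E_N$, put
\[
H_F \;=\; \inf\{t\ge0 : \eta^N_t\in F\}\;,\qquad
\mc T^F_t \;=\; \int_0^t \mb 1\{\eta^N_s\in F\}\,ds\;.
\]
Braces around singletons are omitted. The \emph{trace} on a non-empty set
$F$ is the process whose value at time $t$ is that of $\eta^N$ at time
$\sup\{s : \mc T^F_s\le t\}$. It is a Markov process on $F$
\cite[V.2.11]{bg}.

Let $S=\{1,\dots,\kappa\}$ and fix disjoint non-empty subsets $\mc E^x_N$,
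$x\in S$, of $E_N$, called wells. Set
\[
\mc E_N=\bigcup_{x\in S}\mc E^x_N\;,\qquad
\check{\mc E}^x_N=\mc E_N\setminus\mc E^x_N\;,\qquad
\Delta_N=E_N\setminus\mc E_N\;.
\]
Let $X^N_t\in S$ be the label of the well occupied at time $t$ by the trace
on $\mc E_N$.

\begin{definition}[\cite{bl}]
Let $(\bb Q_x)_{x\in S}$ be a Markov process on $S$. The sequence
$\eta^N_t$ is meta-stable, with meta-states $(\mc E^x_N)_{x\in S}$ and
limit $(\bb Q_x)_{x\in S}$, when the following hold.
\begin{itemize}
\item[(A)] Whenever $x\in S$ and $\eta_N\in\mc E^x_N$ for all $N$, the law
of $X^N$ under $\bb P^N_{\eta_N}$ converges to $\bb Q_x$ in the Skorohod
space $D(\bb R_+,S)$.
\item[(B)] $\max_{\eta\in\mc E_N}\bb E^N_\eta[\mc T^{\Delta_N}_t]\to0$ for
each $t>0$.
\end{itemize}
\end{definition}

\subsection{Entry times and meta-stability}
For $x\ne y$ and $\eta\in\mc E^x_N$, let $R^{\mc E}_N(\eta,y)$ be the rate
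at which the trace on $\mc E_N$ jumps from $\eta$ into $\mc E^y_N$. The
mean rates are
\[
r_N(x,y)\;=\;\frac1{\nu_N(\mc E^x_N)}\sum_{\eta\in\mc E^x_N}
\nu_N(\eta)\,R^{\mc E}_N(\eta,y)\;.
\]
Fix points $\xi^x_N\in\mc E^x_N$. Let $\partial_x\Delta_N$ be the set of
$\zeta\in\Delta_N$ such that $R_N(\eta,\zeta)>0$ for some
$\eta\in\mc E^x_N$, and let
\[
u^x_N(\eta)\;=\;\bb E^N_\eta\Big[\int_0^{H_{\check{\mc E}^x_N}}
\mb 1\{\eta^N_s\in\Delta_N\}\,ds\Big]\;.
\]
The hypotheses are that, for all $x\in S$ and $y\neq x$,
\begin{gather}
r(x,y):=\lim_{N\to\infty}r_N(x,y)\ \text{ exists in $[0,\infty)$}\;,
\tag{C1}\\
\lim_{N\to\infty}\ \max_{\eta\in\mc E^x_N}R^{\mc E}_N(\eta,y)\
\max_{\eta\in\mc E^x_N}\bb E^N_\eta[H_{\xi^x_N}]\;=\;0\;,\tag{C2}\\
\lim_{N\to\infty}\ \max_{\eta\in\partial_x\Delta_N}u^x_N(\eta)\;=\;0\;,
\tag{C3}
\end{gather}
an empty maximum being $0$. In \cite{bl}, the quantity in (C3) is written
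as the mean entry time in $\check{\mc E}^x_N$ of the trace on
$E_N\setminus\mc E^x_N$. This is the same number, since before
$H_{\check{\mc E}^x_N}$ the process is outside $\mc E^x_N$ exactly when it
is in $\Delta_N$.

\begin{theorem}[{\cite[Theorem 2.3]{bl}}]\label{t1}
Under {\rm (C1)--(C3)}, the sequence $\eta^N_t$ is meta-stable with
meta-states $(\mc E^x_N)_{x\in S}$, and the limit has jump rates $r(x,y)$.
\end{theorem}

The limit may have absorbing states, and the measure of a well may
vanish. We put $r(x,x)=0$, $r(x)=\sum_y r(x,y)$ and
$r_N(x)=\sum_{y\ne x}r_N(x,y)$.

\subsection{The reversible case}
Suppose that $\nu_N$ is reversible. For disjoint $F,G\subseteq E_N$, the
capacity $\Cap_N(F,G)$ is the infimum of the Dirichlet form
\[
\frac12\sum_{\eta,\xi}\nu_N(\eta)\,R_N(\eta,\xi)\,\{f(\xi)-f(\eta)\}^2
\]
over the functions $f$ equal to $1$ on $F$ and to $0$ on $G$. Let
\begin{align*}
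c_N(x)&=\min\{\Cap_N(\eta,\xi^x_N) :
\eta\in\mc E^x_N\cup\partial_x\Delta_N,\ \eta\ne\xi^x_N\}\;,\\
m_N(x,y)&=\min\{\nu_N(\eta) : \eta\in\mc E^x_N,\
R^{\mc E}_N(\eta,y)>0\}\;,
\end{align*}
with the values $\infty$ and $1$, respectively, if the set is empty. Choose
$\zeta^x_N\in\partial_x\Delta_N$ whenever this set is not empty. We assume
that, for all $x\in S$ and $y\ne x$,
\begin{gather}
\lim_{N\to\infty}\frac{\nu_N(\Delta_N)}
{\Cap_N(\zeta^x_N,\check{\mc E}^x_N)}\;=\;0\;,\tag{H2}\\
\lim_{N\to\infty}c_N(x)\,m_N(x,y)\;=\;\infty\;.\tag{H3}
\end{gather}
The ratio in (H2) is read as $0$ if $\partial_x\Delta_N$ is empty.

\begin{theorem}[{\cite[Theorem 2.4]{bl}}]\label{t2}
For reversible processes, the conclusion of Theorem \ref{t1} holds under
{\rm (C1), (H2), (H3)}.
\end{theorem}

If $\kappa=1$, each of (C3), (H2) forces $\Delta_N$ to be empty for large
$N$, and both theorems are trivial. From now on $\kappa\ge2$.

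\subsection{Meta-stability of the condensate}
Fix $\alpha>1$. Let $p(0)=1$, $g(0)=0$, and $p(n)=n^\alpha$,
$g(n)=p(n)/p(n-1)$ for $n\ge1$. Let $E_N$ be the set of configurations
$\eta:S\to\{0,1,\dots\}$ with $N$ particles. In the zero-range process, for
each pair $x\ne y$ a particle moves from $x$ to $y$ at rate $g(\eta(x))$.
The probability measure $\nu_N(\eta)$ proportional to
$1/\prod_xp(\eta(x))$ satisfies detailed balance. For positive integers
$\ell_N<N/2$, take
\[
\mc E^x_N=\{\eta\in E_N:\eta(x)\ge N-\ell_N\}\;,\qquad
\theta_N=1/\Cap(\mc E^x_N,\check{\mc E}^x_N)\;,
\]
where $\Cap$ is the capacity of this process. By symmetry, $\theta_N$ is the
same for all $x$. Let $\eta^N_t$ be the process with all rates multiplied
by $\theta_N$, so that $\Cap_N=\theta_N\Cap$.

\begin{theorem}[{\cite[Theorem 2.5]{bl}}]\label{t3}
Suppose that $\ell_N\to\infty$ and
$\ell_N^{\,2\alpha(\kappa-1)+1}/N^{1+\alpha}\to0$. Then $\eta^N_t$ is
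meta-stable with meta-states $(\mc E^x_N)_{x\in S}$, and the limit jumps
from $x$ to each $y\neq x$ at rate $\kappa/(\kappa-1)$.
\end{theorem}

\section{Condensed zero-range processes}\label{sec3}

We deduce Theorem \ref{t3} from Theorem \ref{t2}. As in \cite{bl},
capacities are bounded above with a test function and below with paths.
The letter $C$ denotes positive constants depending only on $\alpha$ and
$\kappa$. The hypothesis implies that $\ell_N/N\to0$, and $N$ is taken
large.

\subsection{Measure and capacities}
For $1\le k\le\kappa$, let $W_k(n)$ be the sum of $1/\prod_ip(n_i)$ over the
non-negative integers with $n_1+\dots+n_k=n$. Some $n_i$ is at least $n/k$,
and $\sum_j1/p(j)<\infty$. Hence $1/p(n)\le W_k(n)\le C/p(n)$, and
\begin{gather}
\nu_N(\eta)\;\ge\;\frac{N^\alpha}{C\prod_zp(\eta(z))}\;,\label{low}\\
\nu_N\{\eta(x)=N-m\}\;=\;\frac{W_{\kappa-1}(m)}{W_\kappa(N)\,p(N-m)}
\;\le\;\frac{C N^\alpha}{p(m)\,p(N-m)}\;\cdot\label{up}
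\end{gather}
A configuration in $\Delta_N$ has a site $x$ with
$N/\kappa\le\eta(x)<N-\ell_N$. By \eqref{up} and symmetry,
\begin{equation}\label{mass}
\nu_N(\Delta_N)\;\le\;C\sum_{m>\ell_N}m^{-\alpha}\;\to\;0\;,\qquad
\nu_N(\mc E^x_N)\;\to\;1/\kappa\;.
\end{equation}

Let $\chi$ be $0$ on $[0,1/3]$, $1$ on $[2/3,1]$ and linear in between. The
function $\chi(\eta(x)/N)$ is $1$ on $\mc E^x_N$ and $0$ on
$\check{\mc E}^x_N$. A jump changes it by at most $3/N$, and can do so only
from the set $\{N/4\le\eta(x)\le3N/4\}$, which has measure at most
$CN^{1-\alpha}$ by \eqref{up}. Since $g\le2^\alpha$, this gives
$\Cap(\mc E^x_N,\check{\mc E}^x_N)\le CN^{-1-\alpha}$, that is,
$\theta_N\ge N^{1+\alpha}/C$.

Let $\eta^0,\dots,\eta^n$ be distinct configurations, each obtained from the
previous one by moving a particle, with $\eta^0\notin F$ and $\eta^n\in F$.
If $f(\eta^0)=1$ and $f(\eta^n)=0$, the Cauchy--Schwarz inequality gives
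$\sum_j\{f(\eta^{j+1})-f(\eta^j)\}^2\ge1/n$. All non-zero rates of
$\eta^N_t$ are at least $\theta_N$, so
\begin{equation}\label{path}
\Cap_N(\eta^0,F)\;\ge\;\frac{N^{1+\alpha}}{C\,n}\,\min_j\nu_N(\eta^j)\;.
\end{equation}

\subsection{Proof of Theorem \ref{t3}}
By symmetry and Lemma \ref{flux},
\[
(\kappa-1)\,\nu_N(\mc E^x_N)\,r_N(x,y)
\;=\;\Cap_N(\mc E^x_N,\check{\mc E}^x_N)\;=\;1\;.
\]
With \eqref{mass}, this gives (C1) with $r(x,y)=\kappa/(\kappa-1)$.

Let $\zeta^x_N$ have $N-\ell_N-1$ particles at $x$ and the others at one
site $y\ne x$. Move the particles from $x$ to $y$ one at a time. This path
reaches $\check{\mc E}^x_N$ in at most $N$ steps. Only two sites are
occupied along it, so its configurations have measure at least
$N^{-\alpha}/C$ by \eqref{low}. By \eqref{path},
$\Cap_N(\zeta^x_N,\check{\mc E}^x_N)\ge1/C$, and (H2) follows from
\eqref{mass}.

Let $\xi^x_N$ have all its particles at $x$. On the set
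$\mc E^x_N\cup\partial_x\Delta_N=\{\eta(x)\ge N-\ell_N-1\}$, \eqref{low}
gives $\nu_N(\eta)\ge\ell_N^{-\alpha(\kappa-1)}/C$. Moving particles to $x$
joins any point of this set to $\xi^x_N$, within the set, in at most
$\ell_N+1$ steps. Hence, by \eqref{path},
\[
c_N(x)\,m_N(x,y)\;\ge\;\frac{N^{1+\alpha}}
{C\,\ell_N^{\,2\alpha(\kappa-1)+1}}\;\to\;\infty\;,
\]
which is (H3). \qed

\section{Meta-stability}\label{sec4}

\subsection{Proof of Theorem \ref{t1}}\label{main}
Let $T_1,T_2,\dots$ be the holding times of $X^N$, let
$\tau_n=T_1+\dots+T_n$, and let $Y_n=X^N_{\tau_n}$.

The trace on $\mc E_N$ is irreducible. By the ergodic theorem for
$\eta^N_t$, it spends a fraction $\nu_N(\eta)/\nu_N(\mc E_N)$ of its time at
$\eta$, so its invariant measure is $\nu_N(\,\cdot\,|\,\mc E_N)$. Apply
Lemmas \ref{mean} and \ref{osc} to this trace, with $A=\mc E^x_N$,
$B=\mc E^y_N$ and $\xi=\xi^x_N$. Then $\rho(B)=r_N(x,y)$ and
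$\rho(A^c)=r_N(x)$. Taking a trace can only shorten entry times, so
\[
Mh\;\le\;\sum_{z\neq x}\ \max_{\eta\in\mc E^x_N}R^{\mc E}_N(\eta,z)\
\max_{\eta\in\mc E^x_N}\bb E^N_\eta[H_{\xi^x_N}]\;.
\]
Therefore, by (C1) and (C2), for every $\lambda>0$,
\begin{equation}\label{key}
\lim_{N\to\infty}\ \max_{\eta\in\mc E^x_N}\Big|\,
\bb E^N_\eta\big[e^{-\lambda T_1}\mb 1\{Y_1=y\}\big]
-\frac{r(x,y)}{\lambda+r(x)}\,\Big|\;=\;0\;.
\end{equation}
This also holds for $y=x$, when both terms vanish.

\medskip\noindent\textbf{Condition (A).}
Let $\eta_N\in\mc E^x_N$ and $y_0=x$. Since \eqref{key} is uniform in the
starting point, the strong Markov property of the trace at the times
$\tau_{n-1},\dots,\tau_1$ gives
\begin{equation}\label{prod}
\lim_{N\to\infty}\bb E^N_{\eta_N}\Big[\prod_{k=1}^n
e^{-\lambda_kT_k}\mb 1\{Y_k=y_k\}\Big]
\;=\;\prod_{k=1}^n\frac{r(y_{k-1},y_k)}{\lambda_k+r(y_{k-1})}
\end{equation}
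for all $n\ge1$, $\lambda_k>0$ and $y_k\in S$. The right hand side is the
corresponding transform for $\bb Q_x$, and Lemma \ref{code} gives (A).

\medskip\noindent\textbf{Condition (B).}
If the process starts in $\mc E^x_N$ and enters $\Delta_N$ before
$\check{\mc E}^x_N$, it enters at a point of $\partial_x\Delta_N$. By the
strong Markov property and (C3),
\[
\delta_N\;:=\;\max_{x\in S}\max_{\eta\in\mc E^x_N}u^x_N(\eta)\;\to\;0\;.
\]
Summing \eqref{key} over $y$,
\[
q_N\;:=\;\max_{\eta\in\mc E_N}\bb E^N_\eta[e^{-T_1}]\;\to\;
\max_{x\in S}\frac{r(x)}{1+r(x)}\;<\;1\;.
\]
Fix $\eta\in\mc E_N$. Let $\sigma_0=0$, and let $\sigma_{n+1}$ be the first
time after $\sigma_n$ at which $\eta^N$ is in a well other than the one
occupied at $\sigma_n$. Then $\sigma_n\to\infty$, and
$\tau_n=\mc T^{\mc E_N}_{\sigma_n}\le\sigma_n$. Hence
$\bb P^N_\eta[\sigma_n\le t]\le e^t\,\bb E^N_\eta[e^{-\tau_n}]\le
e^tq_N^n$. Given the past at time $\sigma_n$, the mean time spent in
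$\Delta_N$ during $[\sigma_n,\sigma_{n+1})$ is at most $\delta_N$. Thus
\[
\bb E^N_\eta[\mc T^{\Delta_N}_t]\;\le\;
\delta_N\sum_{n\ge0}\bb P^N_\eta[\sigma_n\le t]
\;\le\;\frac{e^t\,\delta_N}{1-q_N}\;\to\;0\;,
\]
uniformly in $\eta$. \qed

\begin{remark}\label{nec}
Condition (C1) is necessary. Suppose only that (A) holds, with limit rates
$r(x,y)$. The functional $e^{-T_1}\mb 1\{Y_1=y\}$, set to $0$ on constant
paths, is bounded and continuous on $D(\bb R_+,S)$. Apply (A) to the points
of $\mc E^x_N$ at which its expectation is smallest and largest. By Lemma
\ref{mean}, $r_N(x,y)/(1+r_N(x))\to r(x,y)/(1+r(x))$. Summing over $y\neq x$
gives $r_N(x)\to r(x)$, and then $r_N(x,y)\to r(x,y)$.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}
We check (C2) and (C3), following \cite{bl}. By Lemma \ref{green} and the
symmetry of the capacity, both $\bb E^N_\eta[H_{\xi^x_N}]$ and
$\bb E^N_{\xi^x_N}[H_\eta]$ are at most $1/c_N(x)$ for
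$\eta\in\mc E^x_N\cup\partial_x\Delta_N$. By the definition of the mean
rates, $R^{\mc E}_N(\eta,y)\le r_N(x,y)/m_N(x,y)$ on $\mc E^x_N$. So (C1)
and (H3) imply (C2).

For $\eta\in\partial_x\Delta_N$, wait until the process has visited
$\xi^x_N$ and then $\zeta^x_N$. By the strong Markov property and Lemma
\ref{green},
\[
u^x_N(\eta)\;\le\;\frac2{c_N(x)}+u^x_N(\zeta^x_N)\;\le\;
\frac2{c_N(x)}+\frac{\nu_N(\Delta_N)}{\Cap_N(\zeta^x_N,\check{\mc E}^x_N)}
\;\cdot
\]
Since $m_N\le1$, (H3) implies that $c_N(x)\to\infty$. With (H2), this gives
(C3). \qed

\section{Markov processes}\label{sec5}

In this section $\eta_t$ is an irreducible Markov process on a finite set
$E$, with rates $R$, generator $L$ and invariant probability measure $\nu$.
We write $R(\eta,B)=\sum_{\xi\in B}R(\eta,\xi)$, and $\nu(f)$ for the mean
of $f$.

\subsection{The exit law}\label{exit}
Fix a non-empty set $A\subsetneq E$, a set $B\subseteq A^c$ and
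$\lambda>0$. Let $\tau=H_{A^c}$ and
\[
\varphi(\eta)=\bb E_\eta\big[e^{-\lambda\tau}\mb 1\{\eta_\tau\in B\}\big]\;,
\qquad
\rho(B)=\frac1{\nu(A)}\sum_{\eta\in A}\nu(\eta)\,R(\eta,B)\;.
\]
Conditioning on the first jump shows that $L\varphi=\lambda\varphi$ on $A$.
Hence the function $f=\varphi\mb 1_A=\varphi-\mb 1_B$ satisfies
\begin{equation}\label{eq}
Lf\;=\;\lambda\varphi-R(\,\cdot\,,B)\quad\text{on } A\;.
\end{equation}

\begin{lemma}\label{mean}
We have
$\displaystyle\ \min_A\varphi\;\le\;\frac{\rho(B)}{\lambda+\rho(A^c)}
\;\le\;\max_A\varphi$.
\end{lemma}

\begin{proof}
For $\zeta\notin A$, $Lf(\zeta)=\sum_{\eta\in A}R(\zeta,\eta)\varphi(\eta)$.
Together with \eqref{eq}, this turns the identity $\nu(Lf)=0$ into
\[
\sum_{\eta\in A}w(\eta)\,\varphi(\eta)=\nu(A)\,\rho(B)\;,\quad\text{where}
\quad w(\eta)=\lambda\nu(\eta)+\sum_{\zeta\notin A}\nu(\zeta)R(\zeta,\eta)\;.
\]
The stationary flows into and out of $A$ are equal, because
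$\nu(L\mb 1_A)=0$. So the positive weights $w(\eta)$ add up to
$\nu(A)\{\lambda+\rho(A^c)\}$.
\end{proof}

\begin{lemma}\label{osc}
Fix $\xi\in A$. Let $M=\max_{\eta\in A}R(\eta,A^c)$ and
$h=\max_{\eta\in A}\bb E_\eta[H_\xi\wedge\tau]$. Then
$\max_A\varphi-\min_A\varphi\le3Mh$.
\end{lemma}

\begin{proof}
A point at which $\varphi$ is largest on $A$ is a global maximum of $f$.
There $Lf\le0$, so $\lambda\max_A\varphi\le M$ by \eqref{eq}. Let
$v=f-\varphi(\xi)\mb 1_A$. On $A$,
\[
Lv\;=\;\lambda\varphi-R(\,\cdot\,,B)+\varphi(\xi)\,R(\,\cdot\,,A^c)
\;\in\;[-M,2M]\;.
\]
Since $v$ vanishes at $\xi$ and outside $A$, Dynkin's formula gives, for
$\eta\in A$,
\[
\varphi(\xi)-\varphi(\eta)\;=\;-v(\eta)\;=\;
\bb E_\eta\Big[\int_0^{H_\xi\wedge\tau}Lv(\eta_s)\,ds\Big]
\;\in\;[-Mh,2Mh]\;.\qedhere
\]
\end{proof}

\subsection{Holding times}\label{hold}
The next lemma is the familiar fact that jump processes converge when their
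holding times and successive positions do. We include the proof to cover
absorbing states.

\begin{lemma}\label{code}
Let $X^N$ be random elements of $D(\bb R_+,S)$ which start from $x$ and jump
infinitely often. If their holding times and positions satisfy
\eqref{prod}, then $X^N$ converges in law to the Markov process $\bb Q_x$
with rates $r$.
\end{lemma}

\begin{proof}
The sequence $(T_k,Y_k)_{k\ge1}$ takes values in the compact metrizable
space $K$ of all sequences $(t_k,y_k)_{k\geq1}$ in $[0,\infty]\times S$. It
is enough to argue along a subsequence on which its law converges, say to
$P$. The integrand in \eqref{prod} is continuous on $K$. By uniqueness of
Laplace transforms, the law of the first $n$ pairs under $P$, restricted to
finite times, has density
\[
\prod_{k=1}^n r(y_{k-1},y_k)\,e^{-r(y_{k-1})t_k}\;,\qquad y_0=x\;.
\]
Condition on the first $n\geq0$ pairs, with finite times and $y_n=y$. If
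$r(y)>0$, then $t_{n+1}$ is exponential with rate $r(y)$, and $y_{n+1}$ is
independent of it with law $r(y,\cdot)/r(y)$. If $r(y)=0$, then
$t_{n+1}=\infty$. This is the usual construction of $\bb Q_x$. That is, with
$s_0=0$ and $s_k=t_1+\dots+t_k$, the measure $P$ is carried by
\[
K_0=\{\,s_k\to\infty\,,\text{ and } s_k<s_{k+1}
\text{ whenever } s_k<\infty\,\}\;,
\]
and the path $\Gamma$ equal to $y_k$ on $[s_k,s_{k+1})$ has law $\bb Q_x$.

The laws of $(T_k,Y_k)_{k\ge1}$ are also carried by $K_0$, and $\Gamma$ maps
them to the laws of $X^N$. It remains to see that
$\Gamma:K_0\to D(\bb R_+,S)$ is continuous. Fix a point of $K_0$ and a time
$t$ with $s_n<t<s_{n+1}$. Nearby points have the same $y_1,\dots,y_n$, have
times $s'_k$ close to $s_k$ for $k\le n$, and have $s'_{n+1}>t$. The
piecewise linear bijection of $[0,t]$ which sends $s_k$ to $s'_k$, $k\le n$,
is close to the identity and carries one path onto the other. As $t$ can be
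taken arbitrarily large, $\Gamma$ is continuous.
\end{proof}

\subsection{Capacities}
Assume now that $\nu$ is reversible, so that the Dirichlet form is
$D(f)=-\nu(f\,Lf)$. The two standard facts below (cf.\ \cite{begk, bl}) are
used only for Theorems \ref{t2} and \ref{t3}. For disjoint non-empty sets
$A$, $B$, the function $f_{A,B}(\eta)=\bb P_\eta[H_A<H_B]$ equals $1$ on
$A$, vanishes on $B$, and satisfies $Lf_{A,B}=0$ elsewhere. Hence
\begin{equation}\label{dir}
D(f_{A,B})\;=\;-\sum_{\eta\in A}\nu(\eta)\,Lf_{A,B}(\eta)\;.
\end{equation}
If $v$ vanishes on $A\cup B$, then $\nu(v\,Lf_{A,B})=0$ and
$D(f_{A,B}+v)=D(f_{A,B})+D(v)$. So both sides of \eqref{dir} are equal to
$\Cap(A,B)$.

\begin{lemma}\label{green}
For $F,G\subseteq E$ with $F$ non-empty, and $\eta\notin F$,
\[
\bb E_\eta[\mc T^G_{H_F}]\;\le\;\nu(G)/\Cap(\eta,F)\;.
\]
\end{lemma}

\begin{proof}
The function $u(\zeta)=\bb E_\zeta[\mc T^G_{H_F}]$ vanishes on $F$ and
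solves $-Lu=\mb 1_G$ outside $F$. With $f=f_{\eta,F}$, by \eqref{dir} and
reversibility,
\[
u(\eta)\,\Cap(\eta,F)=-\nu(u\,Lf)=-\nu(f\,Lu)=\nu(f\mb 1_G)\le\nu(G)\;.
\qedhere
\]
\end{proof}

\begin{lemma}\label{flux}
Let $A$, $B$ be disjoint and non-empty, and let $R'$ denote the rates of the
trace on $A\cup B$. Then $\sum_{\eta\in A}\nu(\eta)R'(\eta,B)=\Cap(A,B)$.
\end{lemma}

\begin{proof}
A jump of $\eta_t$ from $\eta\in A$ to $\zeta$ produces a jump of the trace
from $\eta$ into $B$ with probability $1-f_{A,B}(\zeta)$. Hence
$R'(\eta,B)=-Lf_{A,B}(\eta)$, and the claim follows from \eqref{dir}.
\end{proof}

\end{document}
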